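\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\HH{\mathcal{H}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\avg}{avg}

\title{The Maximum Number of Edges\\ in a Large 3-Flow-Critical Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every sufficiently large $n$, we show that the maximum number of edges in
an $n$-vertex 3-flow-critical graph is exactly $3n-8$. The same holds for
graphs with no nontrivial $\Z_3$-connected subgraph.

Li, Ma, Shi, Wang, and Wu conjectured the bound $3n-8$ for 3-flow-critical
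graphs whenever $n\ge 7$. Our result proves their conjecture for all but
finitely many graphs. We also prove the bound $3n-7$ for every $n\ge5$, so any
exception exceeds the conjectured bound by a single edge.
\end{abstract}

\section{Introduction}
A \emph{modulo 3-orientation} of a graph is an orientation in which each vertex
has outdegree congruent to its indegree modulo 3. Tutte showed that a graph has
such an orientation if and only if it has a nowhere-zero 3-flow. A bridgeless
graph $G$ is \emph{3-flow-critical} if $G$ has no modulo 3-orientation, but
$G/e$ has one for every edge $e$. (Our graphs may have parallel edges, but no
loops.) We determine how many edges a large 3-flow-critical graph can have.

\begin{thm}\label{critical-thm}
Let $G$ be a 3-flow-critical graph with $n$ vertices. If $n\ge5$, then
$|E(G)|\le 3n-7$. If $n\ge 10^{33}$, then
\[
|E(G)|\le 3n-8.
\]
\end{thm}

The second bound is attained for every $n$ in its range; see
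Section~\ref{sharp-sec}. Li, Ma, Shi, Wang, and Wu~\cite{LMSWW} conjectured
that it holds for all $n\ge7$. Theorem~\ref{critical-thm} settles this
conjecture for large graphs. For $7\le n<10^{33}$ our bound is one edge weaker
than the conjectured one. We have not tried to optimize the constant $10^{33}$.

Interest in these graphs comes from Tutte's 3-Flow Conjecture, which is
equivalent to the statement that every 3-flow-critical graph has a vertex of
degree 3; see~\cite{LMSWW}. By duality, the theorem of Kostochka and
Yancey~\cite{KY} on 4-critical graphs gives the sharp bound $(5n-8)/2$ when $G$
is planar. Dvo\v{r}\'ak and Mohar~\cite{DM} obtained bounds for other surfaces.
For general graphs, Li et al.~\cite{LMSWW} proved the bound $4n-10$, using the
theorem of Lov\'asz, Thomassen, Wu, and Zhang~\cite{LTWZ} on 6-edge-connected
graphs. \'Arnad\'ottir et al.~\cite{ADLMSS} reached the leading term $3n$ under
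a restriction on the vertices of high degree. For lower bounds on the number of
edges, see Dvo\v{r}\'ak and Norin~\cite{DN}.

The closest earlier work is that of Jafari~\cite{Jafari}, who recently showed
that $q$ edge-disjoint spanning trees suffice to prescribe outdegrees modulo
$q$; see also Naserasr~\cite{Naserasr}. A graph with $n\ge2$ vertices and at
least $3n-3$ edges has a nontrivial subgraph with three edge-disjoint spanning
trees. So the case $q=3$ yields the bound $3n-4$. Spanning tree packing alone
gives nothing below this, since a sparser graph need not have such a subgraph.

We prove Theorem~\ref{critical-thm} in a more general form, which allows
prescribed imbalances at the vertices. A \emph{boundary} of $G$ is a map
$\beta:V(G)\to\Z_3$ with sum 0. A \emph{$\beta$-orientation} is an orientation
with $d^+(v)-d^-(v)\equiv\beta(v)\pmod 3$ for all $v$, and $\beta$ is
\emph{bad} if $G$ has no $\beta$-orientation. Following~\cite{JLPT}, a graph is
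\emph{$\Z_3$-connected} if it has no bad boundary. A graph is \emph{reduced} if
none of its subgraphs with at least two vertices is $\Z_3$-connected. Subgraphs
of reduced graphs are reduced. Two parallel edges form a $\Z_3$-connected
graph, so reduced graphs are simple.

\begin{defn}
For each nonempty $R\subseteq V(G)$, the \emph{potential} of $R$ is
\[
\rho(R):=3(|R|-1)-|E(G[R])|.
\]
\end{defn}

\begin{mainthm}
Let $G$ be a reduced graph with $n$ vertices. If $n\ge5$, then
$\rho(V(G))\ge4$. If $n\ge10^{33}$, then $\rho(V(G))\ge5$.
\end{mainthm}

\begin{prop}
Theorem~\ref{critical-thm} follows from the Main Theorem.
\end{prop}
\begin{proof}
It suffices to show that each 3-flow-critical graph $G$ is reduced, as was
observed in~\cite{LMSWW}. Suppose that $J$ is a $\Z_3$-connected subgraph with
at least two vertices, and fix $e\in E(J)$. A modulo 3-orientation of $G/e$
gives an orientation of $G-E(J)$ that is balanced modulo 3 at each vertex
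outside $J$. The imbalances on $V(J)$ sum to 0 modulo 3, so some orientation of
$J$ cancels them. Now $G$ has a modulo 3-orientation, a contradiction.
\end{proof}

In Section~\ref{start-sec} we prove the first statement of the Main Theorem. We
prove the second for graphs of minimum degree at least 4 in
Section~\ref{four-sec}, and in general in Section~\ref{three-sec}. The rest of
the introduction describes the extremal graphs, our gadgets, and the plan of
the proof.

\subsection{Sharpness Examples}\label{sharp-sec}
A \emph{3-vertex} is a vertex of degree 3.

\begin{example}[\cite{LMSWW}]\label{sharp-ex}
For $n\ge6$, form $K^+_{3,n-3}$ from $K_{3,n-3}$, with $\{x_1,x_2,x_3\}$ as one
part, by adding the edge $x_1x_2$. This graph has $3n-8$ edges, so its
potential is 5.
\end{example}

In a modulo 3-orientation, every 3-vertex is a source or a sink. So the edges
of $K_{3,n-3}$ give $x_1$, $x_2$, and $x_3$ the same imbalance. If $x_3$ is
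balanced, then the extra edge unbalances $x_1$. Hence $K^+_{3,n-3}$ has no
modulo 3-orientation. Li et al.~\cite{LMSWW} showed that it is 3-flow-critical
for every $n\ge6$. Thus the second statements of Theorem~\ref{critical-thm} and
of the Main Theorem are sharp.

Adding a 3-vertex to $K^+_{3,n-3}$ adds three edges. We chose the coefficient 3
in $\rho$ so that this operation does not change the potential.

\subsection{Gadgets: Why the Last Edge is the Hardest}
The potential of $V(G)$ is the number of edges that $G$ lacks, compared with a
union of three spanning trees. We make up this difference with fake edges of
fractional weight. We then find a fractional flow that has the right imbalances
and uses each edge, real or fake, within its weight. If these imbalances cannot
be realized by the real edges alone, then some cut is overloaded. By parity, it
is overloaded by at least 2, and the fake edges must carry this excess.

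When fake weight is spread evenly over all pairs of vertices, no cut contains
much more than half of it. This handles potential 3. For potential 4 it just
fails, and so does every other way of spreading the weight, since some cut
always contains more than half. So we need either a better gadget than an edge,
or a reason why the fake edges in a cut cannot all be used fully. We use a
better gadget when two 3-vertices have the same neighbors. We find such a
reason when there are no 3-vertices.

\subsection{The Potential Method: How We Use It}
We use a potential, as in the work of Cranston and Yancey~\cite{CY} on
partitions of a sparse graph into an independent set and a forest with small
components. They choose a potential that is constant on the sharpness examples,
and they replace gadgets by weights, which they view as fake neighbors. They
then prove a gap lemma, a lower bound on the potential of each proper subset,
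and spend this gap on adding fake neighbors. We spend ours on adding fake
edges. Potential functions were applied to orientations
in~\cite{CL} and~\cite{LMSWW}.

In place of discharging, we take a shortest vector in a coset of a lattice. The
norm comes from the scaling theorem of Barthe~\cite{Barthe} and
Forster~\cite{Forster}; for graphs, this amounts to the maximum entropy
distribution on spanning trees~\cite{AGMOS}. With no fake gadgets, this step
gives a case of Jafari's theorem, for which we claim no novelty. The main new
step is in Section~\ref{four-sec}. There we let the fake weight move toward the
pairs of vertices that overloaded cuts use least. At a fixed point we get a
random cut that separates each pair with probability almost $1/2$ or more. As
in Plotkin's bound for codes~\cite{Plotkin}, this leaves almost no slack, and
we deduce that $G$ has a vertex of degree at most 3.

\section{Starting the Proof of the Main Theorem}\label{start-sec}
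Let $G$ be a graph with vertex set $V$, and let $n:=|V|\ge2$. For
$S\subseteq V$, we write $\one_S$ for the indicator vector of $S$ and $d(S)$
for the number of edges with exactly one end in $S$. For $x\in\mathbb{R}^V$,
let $x(S):=\sum_{v\in S}x(v)$. Let $\HH:=\{x\in\mathbb{R}^V:x(V)=0\}$.

Given a boundary $\beta$, a \emph{$\beta$-vector} is an integer vector
$z\in\HH$ such that $z(v)\equiv d(v)\pmod2$ and $z(v)\equiv\beta(v)\pmod3$ for
all $v$. Each boundary has a $\beta$-vector. Indeed, every integer solution of
these congruences has sum divisible by 6, and we can subtract this sum from one
coordinate.

\begin{lem}\label{cut-lem}
If $\beta$ is bad and $z$ is a $\beta$-vector, then $z(S)\ge d(S)+2$ for some
$S\subseteq V$.
\end{lem}
\begin{proof}
Hakimi~\cite{Hakimi} proved that an integer vector $k$ is the outdegree vector
of an orientation if and only if $k(V)=|E(G)|$ and $k(R)\ge|E(G[R])|$ for all
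$R\subseteq V$. Let $k(v):=(d(v)+z(v))/2$. The first condition holds, and the
second says that $z(V\setminus R)\le d(V\setminus R)$. Since $\beta$ is bad,
some set $S$ has $z(S)>d(S)$. Finally, $z(S)\equiv d(S)\pmod2$.
\end{proof}

We call such a set $S$ \emph{overloaded} by $z$.

\begin{defn}
A \emph{gadget} is a nonzero rational vector $a\in\HH$ with a weight
$\lambda>0$. Each edge $uv$ of $G$ gives a \emph{real} gadget, with vector
$\one_u-\one_v$ and weight 1; the sign of the vector will not matter. A
\emph{completion} of $G$ is a finite list of gadgets, consisting of the real
gadgets and some \emph{fake} gadgets, such that
\begin{itemize}
\item[(a)] the total weight is $3(n-1)$; and
\item[(b)] for each subspace $W$ with $\{0\}\subsetneq W\subsetneq\HH$, the
gadgets in $W$ have total weight less than $3\dim W$.
\end{itemize}
A \emph{fake edge} $uv$ is a fake gadget with vector $\one_u-\one_v$.
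\end{defn}

The next lemma says that a set can hold any amount of fake weight less than its
potential.

\begin{lem}\label{budget-lem}
Suppose that a list of fake edges has total weight $\rho(V)$, and that its
weight inside $R$ is less than $\rho(R)$ whenever $2\le|R|<n$. Then these fake
edges and the real gadgets form a completion.
\end{lem}
\begin{proof}
Condition (a) is immediate. Given $W$ as in (b), call $u$ and $v$ equivalent if
$\one_u-\one_v\in W$. Let $R_1,\ldots,R_k$ be the classes of size at least 2.
None of them is $V$, and $\dim W\ge\sum_j(|R_j|-1)$. Each gadget in $W$ lies
inside some $R_j$, and the total weight inside $R_j$ is less than $3(|R_j|-1)$.
This proves (b); if $k=0$, then $W$ contains no gadget.
\end{proof}

We need the following form of the theorem of Barthe and Forster. We include the
standard proof because we will use the continuity statement.

\begin{lem}\label{scale-lem}
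For each completion $(a_i,\lambda_i)_{i=1}^m$ there exist $c_1,\ldots,c_m>0$
such that the operator $L:=\sum_ic_ia_ia_i^T$ is positive definite on $\HH$ and
\begin{equation}\label{scale-eq}
c_i\,a_i^TL^{-1}a_i=\lambda_i/3\quad\mbox{for all $i$.}
\end{equation}
When the vectors $a_i$ are fixed, we can choose the $c_i$ to depend
continuously on the weights.
\end{lem}
\begin{proof}
By (a) and (b), the $a_i$ span $\HH$. Let $P$ be the convex hull of the vectors
$\one_B$, where $B\subseteq\{1,\ldots,m\}$ indexes a basis of $\HH$.
Edmonds~\cite{Edmonds} proved that $P$ consists of the nonnegative vectors $x$
with sum $n-1$ such that $x(A)\le\operatorname{rank}\{a_i:i\in A\}$ for all
$A$. The vector $\ell:=\lambda/3$ is positive and satisfies these inequalities
strictly for all nonempty proper $A$. So $\ell$ is an interior point of $P$
within the hyperplane of vectors with sum $n-1$.

For $\tau\in\mathbb{R}^m$, let $c_i:=e^{\tau_i}$ and
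$F(\tau):=\log\det L-\ell\cdot\tau$, where the determinant is taken on $\HH$.
By the Cauchy--Binet formula, there are constants $w_B>0$ such that
\[
F(\tau)=\log\sum_Bw_Be^{\tau\cdot(\one_B-\ell)}.
\]
Adding a constant vector to $\tau$ does not change $F$, so we restrict to
vectors $\tau$ with sum 0. Since $\ell$ is interior, $F$ is strictly convex on
this subspace and tends to infinity with $|\tau|$, locally uniformly in $\ell$.
Hence $F$ has a unique minimizer, which depends continuously on $\ell$. At this
minimizer, $0=\partial F/\partial\tau_i=c_ia_i^TL^{-1}a_i-\ell_i$.
\end{proof}

Given a completion, we define $\langle x,y\rangle:=x^TL^{-1}y$ and
$\|x\|^2:=\langle x,x\rangle$ for $x,y\in\HH$. We still write $x\cdot y$ for
the usual dot product. Let $\Lambda$ be the additive group generated by the
$a_i$. Since they are rational, $\Lambda$ is a lattice.

\begin{lem}\label{round-lem}
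Fix a completion and a vector $b\in\HH$. Let $z$ minimize $\|z\|$ over
$b+6\Lambda$. Let $p:=\frac13L^{-1}z$ and $t_i:=(a_i\cdot p)/\|a_i\|^2$. Then
$|t_i|\le1$ for all $i$. Further, if $z(S)\ge d(S)+2$, then
\begin{equation}\label{fake-eq}
\sum_{i\ \mathrm{fake}}\lambda_i\,t_i\,a_i(S)\ge2.
\end{equation}
\end{lem}
\begin{proof}
Expanding $\|z\pm6a_i\|^2\ge\|z\|^2$ gives
$|\langle a_i,z\rangle|\le3\|a_i\|^2$; that is, $|t_i|\le1$.
By~\eqref{scale-eq},
\[
z=3Lp=\sum_i3c_i(a_i\cdot p)a_i=\sum_i\lambda_it_ia_i.
\]
Now sum over $S$. The real gadgets contribute at most $d(S)$.
\end{proof}

When $n\ge5$, a set $S$ separates at most
$\lfloor n^2/4\rfloor\le\frac35\binom n2$ pairs of vertices. This is enough to
handle potential 3.

\begin{lem}\label{three-lem}
Suppose that $n\ge5$ and $\rho(V)=3$. Suppose also that $\rho(R)\ge1$ when
$|R|=2$, that $\rho(R)\ge2$ when $|R|\in\{3,4\}$, and that $\rho(R)\ge3$ when
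$|R|\ge5$. Then $G$ is $\Z_3$-connected.
\end{lem}
\begin{proof}
Join each pair of vertices by a fake edge of weight $3/\binom n2$. The fake
weight inside a proper subset $R$ is at most $3/10$ when $|R|=2$, at most $9/5$
when $|R|\le4$, and always less than 3. So Lemma~\ref{budget-lem} gives a
completion. Suppose that $\beta$ is bad, and apply Lemma~\ref{round-lem} to a
$\beta$-vector $b$. The resulting $z$ is a $\beta$-vector, so it overloads some
set $S$. But the left side of~\eqref{fake-eq} is at most $3\cdot\frac35<2$, a
contradiction.
\end{proof}

\begin{lem}[Weak Gap Lemma]
If $G$ is reduced, then $\rho(R)\ge2$ when $|R|=2$, and $\rho(R)\ge3$ when
$|R|\in\{3,4\}$, and $\rho(R)\ge4$ when $|R|\ge5$.
\end{lem}
\begin{proof}
For $|R|\le4$ this holds because $G$ is simple. Suppose the lemma is false, and
take a smallest set $R$ with $|R|\ge5$ and $\rho(R)\le3$. Delete edges from
$G[R]$ until its potential is exactly 3. This lowers the potential of no
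subset, so the resulting graph is $\Z_3$-connected by Lemma~\ref{three-lem}.
Thus $G$ is not reduced, a contradiction.
\end{proof}

This proves the first statement of the Main Theorem. Call a graph \emph{tight}
if it is reduced, has at least 5 vertices, and has potential exactly 4. Every
tight graph has a bad boundary. It remains to show that each tight graph has
fewer than $10^{33}$ vertices.

\begin{cor}\label{edge-cor}
Adding an edge between any two vertices of a tight graph gives a
$\Z_3$-connected graph.
\end{cor}
\begin{proof}
The new edge lowers each potential by at most 1. So, by the Weak Gap Lemma, the
new graph satisfies the hypotheses of Lemma~\ref{three-lem}.
\end{proof}

\section{Finishing the Proof when $G$ has No 3-Vertices}\label{four-sec}

\begin{lem}[Strong Gap Lemma]
If $G$ is reduced, has minimum degree at least 4, and has at least $10^{11}$
vertices, then $\rho(V(G))\ge5$.
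\end{lem}

Throughout this section, $G$ is a counterexample to this lemma. By the Weak Gap
Lemma, $G$ is tight. We fix a bad boundary $\beta$.

Here is a sketch of the proof. All of our gadgets will be edges, so $L$ is the
Laplacian of an electrical network, and
\[
r_{uv}:=\|\one_u-\one_v\|^2
\]
is its effective resistance. We first choose the fake weights, together with a
random overloaded cut that uses every pair of vertices well. Next we show that
the vertices, viewed from their centroid, are nearly orthogonal in our inner
product. Finally, we show that a vertex farthest from the centroid cannot have
four neighbors.

\begin{lem}\label{fixed-lem}
There exist a completion of $G$ by fake edges and a random pair $(\sigma,p)$,
taking finitely many values in $\{-1,1\}^V\times\HH$, such that for all
distinct $u,v\in V$
\begin{align}
|p_u-p_v|&\le r_{uv}\quad\mbox{always, and}\label{lip-eq}\\
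\E\big[(\sigma_u-\sigma_v)(p_u-p_v)\big]&\ge(1-4/n)\,r_{uv}.\label{use-eq}
\end{align}
\end{lem}
\begin{proof}
Let $\Delta$ be the simplex of probability distributions on the pairs of
vertices. For $\omega\in\Delta$, join each pair $uv$ by a fake edge of weight
$3/\binom n2+\omega_{uv}$. The total fake weight is 4. Inside a proper subset
$R$ it is less than 4, and it is less than 2 when $|R|\le4$. By the Weak Gap
Lemma and Lemma~\ref{budget-lem}, we get a completion. By
Lemma~\ref{scale-lem}, its operator $L$ depends continuously on $\omega$.

Here $\Lambda=\Z^V\cap\HH$, so the $\beta$-vectors form one coset of
$6\Lambda$. Let $Z(\omega)$ be the set of $\beta$-vectors of minimum norm.
Since $\Delta$ is compact, our norms are uniformly equivalent to the Euclidean
norm. So $Z:=\bigcup_\omega Z(\omega)$ is finite. For each $z\in Z$, fix a set
$S_z$ overloaded by $z$. Let $\sigma^z$ equal 1 on $S_z$ and $-1$ elsewhere.
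For $\omega\in\Delta$ and $z\in Z$, let $p:=\frac13L^{-1}z$ and
\[
\pi_{uv}(\omega,z):=\frac{(\sigma^z_u-\sigma^z_v)(p_u-p_v)}{2r_{uv}}.
\]
For each $z$, this is a continuous function of $\omega$.

Suppose that $z\in Z(\omega)$. Lemma~\ref{round-lem} gives~\eqref{lip-eq}. So
$\pi_{uv}\le1$ if $S_z$ separates $u$ and $v$, and $\pi_{uv}=0$ otherwise. Thus
the average of $\pi_{uv}$ over all pairs is at most $\frac n{2(n-1)}$.
Now~\eqref{fake-eq} gives
\begin{equation}\label{payoff-eq}
\sum_{uv}\omega_{uv}\pi_{uv}(\omega,z)\ \ge\ 2-\frac{3n}{2(n-1)}
\ \ge\ \frac12-\frac2n.
\end{equation}

We use Kakutani's theorem~\cite{Kakutani}: a set-valued map from a nonempty
compact convex subset of Euclidean space to itself has a fixed point if it has
closed graph and nonempty convex values. Let $\Delta'$ be the simplex of
distributions on $Z$. Map each $(\omega,\nu)\in\Delta\times\Delta'$ to the set
of all $(\omega',\nu')$ such that $\nu'$ is supported on $Z(\omega)$ and
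$\omega'$ minimizes
\[
\sum_{uv}\omega'_{uv}\,\E_{z\sim\nu}\,\pi_{uv}(\omega,z).
\]
Each value is nonempty and convex. The graph is closed, since the norms and the
functions $\pi_{uv}$ are continuous in $\omega$. So there is a fixed point
$(\omega,\nu)$.

Use the completion given by $\omega$, choose $z$ according to $\nu$, and let
$\sigma:=\sigma^z$ and $p:=\frac13L^{-1}z$. Since $z\in Z(\omega)$,
both~\eqref{lip-eq} and~\eqref{payoff-eq} always hold. Since $\omega$ is a
minimizer, $\min_{uv}\E\pi_{uv}=\sum_{uv}\omega_{uv}\E\pi_{uv}
\ge\frac12-\frac2n$. This is~\eqref{use-eq}.
\end{proof}

We fix this completion for the rest of the section. We write $\avg_x$ for an
average over all $x\in V$. Let
\[
y_u:=\one_u-\tfrac1n\one_V,\qquad g_{uv}:=\langle y_u,y_v\rangle,\qquad
g_u:=g_{uu},\qquad D:=\max_ug_u.
\]
Note that $|g_{uv}|\le D$, that $\avg_xg_{ux}=0$, and that
$r_{uv}=g_u+g_v-2g_{uv}\le4D$. Let $\delta:=\sqrt{10/n}$, so
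$\delta\le10^{-5}$.

\begin{lem}\label{upper-lem}
If $u\ne v$, then $g_{uv}\le72\delta D$.
\end{lem}
\begin{proof}
Our plan is to show that $\sigma_up_u$ is usually close to $g_u$. For
$u,x\in V$, let $\kappa_{ux}:=\E[\sigma_u\sigma_x]$ and
\[
s_{ux}:=(1-\sigma_u\sigma_x)r_{ux}-(\sigma_u-\sigma_x)(p_u-p_x).
\]
Now $s_{uu}=0$, and $s_{ux}\ge0$ by~\eqref{lip-eq}. When $x\ne u$,
inequality~\eqref{use-eq} gives
\begin{equation}\label{slack-eq}
0\le\E s_{ux}\le(4/n-\kappa_{ux})\,r_{ux}.
\end{equation}
In particular, $\kappa_{ux}\le4/n$ when $x\ne u$. So, including the diagonal,
the positive parts of the $\kappa_{ux}$ have average at most $5/n$. Let
$\bar\sigma:=\avg_x\sigma_x$. Since
$\avg_{u,x}\kappa_{ux}=\E\bar\sigma^2\ge0$, we get
$\avg_{u,x}|\kappa_{ux}|\le10/n=\delta^2$.

Let $B:=\avg_x\sigma_xg_x$ and $\mu:=\avg_x\sigma_xy_x$. Expanding the squares
and using the previous bound gives
\begin{equation}\label{small-eq}
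\E\bar\sigma^2\le\delta^2,\qquad \E B^2\le\delta^2D^2,\qquad
\E\|\mu\|^2\le\delta^2D.
\end{equation}
Let $s_u:=\avg_xs_{ux}$. By~\eqref{slack-eq} and~\eqref{small-eq},
\begin{equation}\label{su-eq}
\E s_u\le\frac{4D}n\sum_{x\ne u}\Big(\frac4n-\kappa_{ux}\Big)
\le4D\Big(\frac5n-\E[\sigma_u\bar\sigma]\Big)
\le4D\Big(\frac{\delta^2}2+\delta\Big)\le6\delta D.
\end{equation}

Next we compute $s_u$. Let $X_u:=g_u-\sigma_up_u$ and $\bar X:=\avg_xX_x$.
Since $\avg_xp_x=0$ and $\avg_xg_{ux}=0$, we have
\begin{align*}
s_u&=g_u+\avg_xg_x-\sigma_u\big(\bar\sigma g_u+B-2\langle y_u,\mu\rangle\big)
-\big(\sigma_up_u-\bar\sigma p_u+\avg_x\sigma_xp_x\big)\\
&=X_u+\bar X+Y_u,
\end{align*}
where
\[
Y_u:=\bar\sigma(p_u-\sigma_ug_u)-\sigma_uB+2\sigma_u\langle y_u,\mu\rangle.
\]
By~\eqref{lip-eq}, we have $|p_u|\le\avg_xr_{ux}\le2D$. So~\eqref{small-eq} and
the Cauchy--Schwarz inequality give
$\E|Y_u|\le3\delta D+\delta D+2\delta D=6\delta D$. Since $s_u\ge0$,
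inequality~\eqref{su-eq} now gives $\E|X_u+\bar X|\le12\delta D$ for every $u$.
Averaging over $u$ shows that $\E|\bar X|\le6\delta D$. Hence
$\E|X_u|\le18\delta D$ for every $u$.

Finally, fix distinct $u$ and $v$; we may assume that $g_{uv}>0$. The event
$\sigma_u\ne\sigma_v$ has probability $(1-\kappa_{uv})/2\ge1/4$. On this event,
\eqref{lip-eq} gives
\[
X_u+X_v=g_u+g_v-\sigma_u(p_u-p_v)\ge g_u+g_v-r_{uv}=2g_{uv}.
\]
Thus $g_{uv}/2\le\E|X_u|+\E|X_v|\le36\delta D$.
\end{proof}

For each pair $uv$, let $c_{uv}$ be the sum of the coefficients $c_i$ of the
gadgets on $uv$, real and fake. Now
$(Lf)(v)=\sum_{x\ne v}c_{vx}(f(v)-f(x))$ for every $f\in\mathbb{R}^V$. The
vector $L^{-1}y_w$ lies in $\HH$, so its coordinate at $x$ is $g_{wx}$. Thus,
for all $v,w\in V$,
\begin{equation}\label{current-eq}
\sum_{x\ne v}c_{vx}(g_{wv}-g_{wx})=
\begin{cases}1-1/n&\mbox{if $v=w$,}\\-1/n&\mbox{if $v\ne w$.}\end{cases}
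\end{equation}

\begin{lem}\label{orth-lem}
If $w\ne x$, then $-0.06D\le g_{wx}\le0.001D$.
\end{lem}
\begin{proof}
The upper bound follows from Lemma~\ref{upper-lem}. For the lower bound, let
$h:=L^{-1}y_w$ and $f:=\max\{-h,0\}$. Note that $f(w)=0$, since $h(w)=g_w>0$.
The positive and negative parts of $h$ have the same average. So
Lemma~\ref{upper-lem} gives $\avg_uf(u)\le D/n+72\delta D\le0.0009D$.

Each pair $uv$ satisfies $(f(u)-f(v))^2\le-(f(u)-f(v))(h(u)-h(v))$. Multiplying
by $c_{uv}$ and summing gives
\[
f^TLf\le-f^TLh=-f\cdot y_w=\avg_uf(u)\le0.0009D.
\]
By the Cauchy--Schwarz inequality,
$f(x)^2=(f(x)-f(w))^2\le r_{wx}\,f^TLf\le0.0036D^2$. Hence
$g_{wx}\ge-f(x)\ge-0.06D$.
\end{proof}

\begin{proof}[Proof of the Strong Gap Lemma]
Choose $v$ with $g_v=D$. Taking $w=v$ in~\eqref{current-eq} gives
\begin{equation}\label{out-eq}
\sum_{x\ne v}c_{vx}(g_v-g_{vx})<1.
\end{equation}
By Lemma~\ref{orth-lem}, each difference $g_v-g_{vx}$ is at least $0.999D$. So
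every term is positive, and $D\sum_{x\ne v}c_{vx}<1/0.999$. Now fix $w\ne v$.
By~\eqref{current-eq} and Lemma~\ref{orth-lem},
\begin{equation}\label{in-eq}
c_{vw}(g_w-g_{vw})=\frac1n+\sum_{x\ne v,w}c_{vx}(g_{wv}-g_{wx})
\le\frac1n+\frac{0.061}{0.999}<0.07.
\end{equation}
Since $G$ is simple and $d(v)\ge4$, there is a set $N$ of four neighbors of
$v$. By~\eqref{scale-eq}, each $w\in N$ has $c_{vw}r_{vw}\ge1/3$.
Now~\eqref{out-eq} and~\eqref{in-eq} give
\[
\frac43\le\sum_{w\in N}c_{vw}r_{vw}
=\sum_{w\in N}c_{vw}(g_v-g_{vw})+\sum_{w\in N}c_{vw}(g_w-g_{vw})<1+0.28,
\]
which is false.
\end{proof}

\section{Finishing the Proof when $G$ has 3-Vertices}\label{three-sec}
Deleting a 3-vertex does not change the potential. So we must still rule out
large tight graphs that are built from a small one by adding 3-vertices, in the
manner of Example~\ref{sharp-ex}. We view each 3-vertex as a gadget that shifts
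the boundary on its neighbors. When a boundary $\beta$ vanishes on the vertices
that we delete, we also write $\beta$ for its restriction.

\begin{lem}\label{leaf-lem}
Let $G$ be a tight graph with at least 6 vertices, and let $\beta$ be a bad
boundary of $G$. Every vertex of $G$ has degree at least 3. If $d(v)=3$, then
$G-v$ is tight, $\beta(v)=0$, and both $\beta+\one_{N(v)}$ and
$\beta-\one_{N(v)}$ are bad boundaries of $G-v$.
\end{lem}
\begin{proof}
For each $v$, we have $\rho(V(G)\setminus\{v\})=d(v)+1$. So $d(v)\ge3$ by the
Weak Gap Lemma, and $G-v$ is tight when equality holds.

Let $N(v)=\{x,y,w\}$, and suppose that $\beta(v)\ne0$. Orient $vw$ so that it
contributes $\beta(v)$ to the imbalance at $v$. The imbalances still required
at the other vertices form a boundary of the graph obtained from $G-v$ by
adding a new edge $xy$. By Corollary~\ref{edge-cor}, some orientation of this
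graph achieves that boundary. Replacing the new edge by a directed path through
$v$ gives a $\beta$-orientation of $G$, a contradiction. Thus $\beta(v)=0$.

Finally, a $(\beta+\one_{N(v)})$-orientation of $G-v$ would extend to a
$\beta$-orientation of $G$ by making $v$ a source. For $\beta-\one_{N(v)}$, we
would instead make $v$ a sink.
\end{proof}

Two 3-vertices with the same neighbors allow all three possible shifts. This
lets us use a finer lattice, and so a gadget that is better than an edge.

\begin{lem}\label{twin-lem}
In a tight graph with at least 7 vertices, no two 3-vertices have the same
neighborhood.
\end{lem}
\begin{proof}
Suppose that $v$ and $v'$ both have neighborhood $T=\{x_1,x_2,x_3\}$ in such a
graph $G$. Let $J:=G-\{v,v'\}$, and let $\beta$ be a bad boundary of $G$. By
two applications of Lemma~\ref{leaf-lem}, the graph $J$ is tight and
$\beta+j\one_T$ is a bad boundary of $J$ for each $j\in\{-2,0,2\}$; that is,
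for every $j\in\Z_3$.

The set $T$ does not induce a triangle, since otherwise
$\rho(T\cup\{v,v'\})=3$, contrary to the Weak Gap Lemma. So a set of size 3 or
4 that contains $T$ induces at most 2 or 5 edges, respectively. Together with
the Weak Gap Lemma, this shows that
\begin{equation}\label{T-eq}
\rho(R)\ge4\quad\mbox{whenever } T\subseteq R\subseteq V(J).
\end{equation}

From now on we work in $J$. We add fake edges of total weight 1, spread evenly
over all pairs. We also add three fake gadgets, each of weight 1, with vectors
\[
a_i:=\one_{x_i}-\tfrac13\one_T\qquad(i\in\{1,2,3\}).
\]
We claim that this is a completion. The total fake weight is 4, so (a) holds.
Given $W$ as in (b), define the equivalence classes and the sets
$R_1,\ldots,R_k$ as in the proof of Lemma~\ref{budget-lem}. Let $W_0$ be the
span of the vectors $\one_u-\one_w$ that lie in $W$, so
$\dim W_0=\sum_j(|R_j|-1)$. The real and fake edges inside $R_j$ have total
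weight less than
\[
3(|R_j|-1)-(\rho(R_j)-1).
\]
If $W$ contains no $a_i$, then (b) follows, since each $\rho(R_j)\ge2$. If $W$
contains at least two of the $a_i$, then it contains all three, since they sum
to 0. Now $T\subseteq R_j$ for some $j$, and (b) follows from~\eqref{T-eq}.
Suppose instead that $W$ contains exactly one $a_i$. Then $T$ does not lie in a
single class. Each vector of $W_0$ sums to 0 on every class, while $a_i$ has
nonzero sum on each nonempty proper subset of $T$. So $a_i\notin W_0$ and
$\dim W\ge\dim W_0+1$, which again gives (b). This proves the claim.

Apply Lemma~\ref{round-lem} to a $\beta$-vector $b$ of $J$. Each vector
$6a_i=6\cdot\one_{x_i}-2\cdot\one_T$ has even entries and is congruent to
$\one_T$ modulo 3. So the resulting $z$ is a $(\beta+j\one_T)$-vector for some
$j$. By Lemma~\ref{cut-lem}, it overloads some set $S$. The sum
$\sum_{i=1}^3|a_i(S)|$ is $4/3$ when $|S\cap T|\in\{1,2\}$, and is 0 otherwise.
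Thus the left side of~\eqref{fake-eq} is at most $\frac35+\frac43<2$, a
contradiction.
\end{proof}

Our last lemma completes the proof of the Main Theorem.

\begin{lem}
Every tight graph has fewer than $10^{33}$ vertices.
\end{lem}
\begin{proof}
Suppose that $G$ is tight and has $n\ge10^{33}$ vertices. Let $I$ be its set of
3-vertices, let $J:=G-I$, and let $m:=|V(J)|$. The set $I$ is independent,
since deleting two adjacent 3-vertices would leave a set of potential
$4-6+5=3$. By Lemma~\ref{twin-lem}, we have $n\le m+\binom m3\le m^3$, so
$m\ge10^{11}$. Since $I$ is independent, $\rho(V(J))=4$; thus $J$ is tight.

By the Strong Gap Lemma and Lemma~\ref{leaf-lem}, some vertex $u$ has degree
exactly 3 in $J$. Since $u\notin I$, it has a neighbor $v\in I$. The graph
$G[V(J)\cup\{v\}]$ is tight, so it has a bad boundary $\beta$. By
Lemma~\ref{leaf-lem}, both $\beta+\one_{N(v)}$ and $\beta-\one_{N(v)}$ are bad
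boundaries of $J$. By the same lemma, applied to $J$, both of them vanish at
$u$. But their values at $u$ differ by 2, a contradiction.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{ADLMSS} A.~S. \'Arnad\'ottir, Z.~Dvo\v{r}\'ak, B.~Lidick\'y, B.~Moore,
E.~Smith-Roberge, and R.~\v{S}\'amal, \emph{Flow-critical graphs}, preprint,
2025.

\bibitem{AGMOS} A.~Asadpour, M.~X. Goemans, A.~Madry, S.~Oveis Gharan, and
A.~Saberi, \emph{An $O(\log n/\log\log n)$-approximation algorithm for the
asymmetric traveling salesman problem}, Oper. Res., 65 (2017), pp.~1043--1061.

\bibitem{Barthe} F.~Barthe, \emph{On a reverse form of the Brascamp--Lieb
inequality}, Invent. Math., 134 (1998), pp.~335--361.

\bibitem{CL} D.~W. Cranston and J.~Li, \emph{Circular flows in planar graphs},
SIAM J. Discrete Math., 34 (2020), pp.~497--519.

\bibitem{CY} D.~W. Cranston and M.~P. Yancey, \emph{Vertex partitions into an
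independent set and a forest with each component small}, SIAM J. Discrete
Math., 35 (2021).

\bibitem{DM} Z.~Dvo\v{r}\'ak and B.~Mohar, \emph{On density of
$\Z_3$-flow-critical graphs}, SIAM J. Discrete Math., 37 (2023).

\bibitem{DN} Z.~Dvo\v{r}\'ak and S.~Norin, \emph{Sparsity of 3-flow-critical
graphs}, European J. Combin., 128 (2025), 104174.

\bibitem{Edmonds} J.~Edmonds, \emph{Matroids and the greedy algorithm}, Math.
Programming, 1 (1971), pp.~127--136.

\bibitem{Forster} J.~Forster, \emph{A linear lower bound on the unbounded error
probabilistic communication complexity}, J. Comput. System Sci., 65 (2002),
pp.~612--625.

\bibitem{Hakimi} S.~L. Hakimi, \emph{On the degrees of the vertices of a
directed graph}, J. Franklin Inst., 279 (1965), pp.~290--308.

\bibitem{JLPT} F.~Jaeger, N.~Linial, C.~Payan, and M.~Tarsi, \emph{Group
connectivity of graphs---a nonhomogeneous analogue of nowhere-zero flow
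properties}, J. Combin. Theory Ser. B, 56 (1992), pp.~165--182.

\bibitem{Jafari} A.~Jafari, \emph{The modular Nash--Williams theorem},
arXiv:2610.07034, 2026.

\bibitem{Kakutani} S.~Kakutani, \emph{A generalization of Brouwer's fixed point
theorem}, Duke Math. J., 8 (1941), pp.~457--459.

\bibitem{KY} A.~Kostochka and M.~Yancey, \emph{Ore's conjecture for $k=4$ and
Gr\"otzsch's theorem}, Combinatorica, 34 (2014), pp.~323--329.

\bibitem{LMSWW} J.~Li, Y.~Ma, Y.~Shi, W.~Wang, and Y.~Wu, \emph{On
3-flow-critical graphs}, European J. Combin., 100 (2022), 103451;
arXiv:2003.09162.

\bibitem{LTWZ} L.~M. Lov\'asz, C.~Thomassen, Y.~Wu, and C.-Q. Zhang,
\emph{Nowhere-zero 3-flows and modulo $k$-orientations}, J. Combin. Theory Ser.
B, 103 (2013), pp.~587--598.

\bibitem{Naserasr} R.~Naserasr, \emph{Jaeger conjecture and Jaeger-Zhang
conjecture}, arXiv:2611.08862, 2026.

\bibitem{Plotkin} M.~Plotkin, \emph{Binary codes with specified minimum
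distance}, IRE Trans. Inform. Theory, 6 (1960), pp.~445--450.
\end{thebibliography}}
\end{document}
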